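\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\qftp}{qftp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\monster}{\mathcal U}
\newcommand{\eq}{\mathrm{eq}}

\title{A note on distality and finite axiomatizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An NIP structure which is homogeneous in a finite relational language has a finitely axiomatizable theory exactly when it is distal.
\end{abstract}
\maketitle

By a theorem of Cherlin, Harrington and Lachlan \cite{chl}, extending work of Zilber, no infinite $\omega$-categorical $\omega$-stable structure is finitely axiomatizable. This covers the stable structures that are homogeneous in a finite relational language. In the presence of an order both behaviours occur: $(\Q,\leq)$ is finitely axiomatizable, but its expansion by an equivalence relation with infinitely many dense classes is not. We show that under NIP, an infinite indiscernible set of imaginaries, such as the set of classes in this example, is the only obstruction.

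\begin{thm*}
Let $M$ be a countably infinite structure, homogeneous in a finite relational language, whose theory $T$ is NIP. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is finitely axiomatizable.
\item $T$ is distal.
\item Every totally indiscernible sequence in $T^{\eq}$ is constant.
\end{enumerate}
\end{thm*}

The implication (i)$\Rightarrow$(ii) was conjectured by Simon, as part of the classification programme for NIP homogeneous structures begun in \cite{rankone}. That paper classifies the primitive structures of rank $1$, and Onshuus and Simon \cite{os} develop a structure theory in the rosy case. We make no assumption on ranks, so that trees are allowed. The implication (ii)$\Rightarrow$(i) is known from that line of work, and we reprove it only for completeness. The implication (iii)$\Rightarrow$(ii) was known for dp-minimal theories \cite{distal}.

One step is adapted from \cite{onevar}, where one adds an element to an indiscernible configuration and argues by cases. If indiscernibility survives, the element becomes a parameter. If not, one freezes all but one variable and finds the failure at a single cut. The first move resembles the choice of the insert $B$ in the proof of (iii)$\Rightarrow$(ii), and the second is used in Lemma \ref{lem:finite}. The idea of measuring the dependence between tuples inserted at different cuts of an indiscernible sequence, and of bounding its weight, comes from \cite{distal}.

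\bigskip
We work in a monster model $\monster$ of $T$. Terms of sequences are finite tuples. Fix a bound $r\geq 2$ on the arities of the language. Since $T$ eliminates quantifiers, two tuples have the same type as soon as their corresponding subtuples of length at most $r$ do. We call this \emph{bounded arity}. Also $T$ is $\omega$-categorical, so types over finite sets are isolated.

Recall that $T$ is \emph{distal} if the following holds for all sequences $I_1,I_2,I_3$ that are dense without endpoints: if $I_1+a+I_2+I_3$ and $I_1+I_2+b+I_3$ are indiscernible, then so is $I_1+a+I_2+b+I_3$. We need three consequences of NIP.

\smallskip
\emph{Shrinking.} For all $k,\ell$ there is $N$ with the following property. If $(c_i:i\in\Q)$ is an indiscernible sequence of $k$-tuples and $b$ is an $\ell$-tuple, then there is $Z\subset\R$ of size at most $N$ such that the subsequences indexed in the components of $\R\setminus Z$ are mutually indiscernible over $b$. For a single formula this is the usual shrinking of indiscernibles \cite[Chapter 3]{guide}, with a bound depending only on the formula. By bounded arity, finitely many formulas suffice.

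\smallskip
\emph{Finite dp-rank.} If $J_1,\ldots,J_n$ are mutually indiscernible over $C$ and none of them is indiscernible over $Cb$, then $n$ is bounded in terms of $|b|$. Indeed, such sequences yield an ict-pattern of depth $n$ \cite[Chapter 4]{guide}, hence $s^n$ types over sets of size $O(s)$. By quantifier elimination and the Sauer--Shelah lemma, the number of types over a finite set is bounded by a polynomial whose degree depends only on $|b|$.

\smallskip
\emph{The finite-cofinite theorem} \cite[Theorem 3.30]{distal}. Let $I_1+I_2+I_3$ be indiscernible, with $I_1$ and $I_3$ infinite, and let $I_1+I_3$ be indiscernible over $A$. Then every formula over $A$ defines a finite or cofinite subset of $I_2$. We use it in the following form, obtained by putting half of $L$ into the middle part.
\begin{itemize}
\item[(FC)] Let $L,K,R$ be dense without endpoints. If $L+K+R$ is indiscernible and $L+R$ is indiscernible over $A$, then no formula over $A$ is true on all of $L$ and false on all of $K$.
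\end{itemize}

\bigskip
We begin with (iii)$\Rightarrow$(ii), which takes most of the work. The first lemma gives a situation in which $R$ can be dropped from (FC).

\begin{lemma}\label{lem:oneside}
Let $B$ be a finite set and let $L$, $K$ and $J=(x_j:j\in\Q)$ be sequences indexed by $\Q$. Assume that $L$ and $J$ are mutually indiscernible over $B$, and that so are $L+K$ and $(x_j:j\neq 0)$. Then no formula over $Bx_0$ is true on all of $L$ and false on all of $K$.
\end{lemma}
\begin{proof}
Suppose that $\phi(u;x_0)$ is such a formula, with hidden parameters from $B$. Then $\phi(u;x_j)$ is true on $L$ for every $j$. Let $J_n$ be $J$ with $x_1,\ldots,x_n$ removed. We construct sequences $K_1,K_2,\ldots$ such that $L+K_1+\cdots+K_n$ and $J_n$ are mutually indiscernible over $B$ and $\phi(u;x_n)$ is false on $K_n$. Given $K_1,\ldots,K_{n-1}$, as all the index sets are countable and dense without endpoints, there is an automorphism over $B$ sending $L$ onto $L+K_1+\cdots+K_{n-1}$, $J$ onto $J_{n-1}$ and $x_0$ to $x_n$, preserving the orders. Let $K_n$ be the image of $K$.

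Fix $n$. By shrinking, there are open intervals $L'$ of $L$ and $K'$ of $K_n$ that are mutually indiscernible over $Bx_1\ldots x_n$. For $1\leq i<n$, (FC) applied to $L'+K_i+K'$ shows that $L'+K'$ is not indiscernible over $Bx_i$. Let $\bar d$ consist of $r$ terms of $L'$ followed by $r$ terms of $K'$. By bounded arity and the choice of $L'$ and $K'$, the finite sequence $\bar d$ is not indiscernible over $Bx_i$. However it is indiscernible over $Bx_j$ for $j\notin\{1,\ldots,n\}$.

The condition ``$\bar d$ is indiscernible over $Bx$'' is expressed by a formula $\chi(x;\bar d)$, where $\chi$ does not depend on $n$. It alternates at least $n-1$ times along $J$. For large $n$ this contradicts NIP.
\end{proof}

Fix an indiscernible sequence $I=(c_i:i\in\Q)$ of $k$-tuples. A sequence is \emph{good} if each of its finite subsequences has the same type as the subsequences of $I$ of that length. An \emph{insert} is a finite family $S$ of $k$-tuples indexed by distinct irrational numbers, called their \emph{positions}. The \emph{gaps} of $S$ are the components of $\R$ with those positions removed. For a subsequence $G$ of $I$, we write $G+S$ for the sequence formed by the terms of $G$ and $S$ in the order of their indices. We also write $+$ for the union of inserts with disjoint sets of positions.

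An insert $S$ is \emph{independent} if $G+S$ is good for some cofinite subsequence $G$ of $I$. This property passes to subfamilies. The next lemma will allow us to express it by a formula.

\begin{lemma}\label{lem:finite}
For every $\ell$ there is $m$ such that the following hold for all inserts $S$ of size at most $\ell$.
\begin{enumerate}[(1)]
\item If $S$ is independent, then $G+S$ is good for some $G$ omitting at most $m$ terms of $I$.
\item If $G+S$ is good and $G$ is coinitial and cofinal in every gap of $S$, then $S$ is independent.
\item If $G+S$ is good, $G$ has at least $m$ terms in every gap of $S$, and $S=S_1+S_2$ with $S_1$ and $S_2$ independent, then $S$ is independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be given by shrinking over $S$, and add to it the positions of $S$. We have $|Z|\leq N$, where $N$ depends only on $k$ and $\ell$. Put $m=r(N+1)$. By a \emph{piece} we mean the part of $I$ indexed in a component of $\R\setminus Z$. The pieces are mutually indiscernible over $S$, so bounded arity gives:
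\begin{itemize}
\item[$(*)$] If $S'\subseteq S$ and $G+S'$ is good, then $G^*+S'$ is good, where $G^*$ is the union of the pieces containing at least $r$ terms of $G$.
\end{itemize}
Applying this to a cofinite $G$ proves (1).

For (2) and (3), let $H\supseteq G^*$ be a maximal union of pieces such that $H+S$ is good. Every gap contains a piece of $H$, and in case (2) the first and last pieces of every gap are in $H$. It suffices to show that all pieces are in $H$. Suppose that $K$ is not. By maximality, there are finite subsequences $\bar v$ of $K$ and $\bar w$ of $H$ such that $\bar v$, $\bar w$ and $S$ together do not form a good sequence. Note that $\bar v$ is not empty. Reversing the order if necessary, assume that the gap of $K$ contains a piece of $H$ to the left of $K$, and let $L$ be the nearest one.

By a \emph{block sequence} we mean a $\Q$-indexed sequence of increasing $|\bar v|$-tuples of terms of $I$, each lying entirely before the later ones. Every open interval of $I$ contains one. Choose a block sequence $K_*$ in $K$, and a block sequence $L_*$ in a proper final segment of $L$ which contains no term of $\bar w$. The blocks of $L_*$ lie in the same cut of $\bar w+S$ as $\bar v$, and each forms a good sequence with $\bar w+S$. The blocks of $K_*$ have the same type as $\bar v$ over $\bar wS$. Hence some formula $\phi$ over $\bar wS$ is true on $L_*$ and false on $K_*$.

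Suppose first that the gap of $K$ also contains a piece of $H$ to the right of $K$. Take the nearest one, and a block sequence $R_*$ in an initial segment of it containing no term of $\bar w$. Then $L_*+R_*$ is indiscernible over $\bar wS$, and $\phi$ contradicts (FC). This proves (2).

In the remaining case we have $S=S_1+S_2$ as in (3), with both parts non-empty. Exchanging them if necessary, assume that the right endpoint of the gap of $K$ is not a position of $S_2$. For each position $s$ of $S_2$, choose a subsequence $(x^s_j:j\in\Q)$ of $H+S$ as follows. The term $x^s_0$ is the term of $S_2$ at $s$. The terms with $j<0$ lie in a final segment of the last piece of $H$ before $s$, and those with $j>0$ lie in an initial segment of the first piece of $H$ after $s$. Taking these segments short enough, the convex hulls of these sequences and that of $L_*+K_*$ are pairwise disjoint and contain no term of $\bar w+S_1$.

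Let $x_j$ be the concatenation of the tuples $x^s_j$, and $J=(x_j:j\in\Q)$. As $H+S$ is good, $L_*$ and $J$ are mutually indiscernible over $\bar wS_1$. As $S_1$ is independent, $(*)$ shows that it forms a good sequence with the union of all the pieces. So $L_*+K_*$ and $(x_j:j\neq0)$ are mutually indiscernible over $\bar wS_1$. Since $x_0$ enumerates $S_2$, the formula $\phi$ contradicts Lemma \ref{lem:oneside}.
\end{proof}

Let $Y$ and $A$ be inserts and $x$ an insert with one term, all with disjoint positions. Say that $x$ \emph{hits $A$ over $Y$} if $Y+A$ and $Y+x$ are independent but $Y+A+x$ is not.

\begin{lemma}\label{lem:weight}
If $Y+X$ is independent and every $x\in X$ hits $A$ over $Y$, then $|X|$ is bounded in terms of $|A|$ and $k$.
\end{lemma}
\begin{proof}
Let $G$ be cofinite with $G+Y+X$ and $G+Y+A$ good. Around the position of each $x\in X$ take a bounded open interval $U_x$, so that these intervals are disjoint and their closures contain no position of $Y+A$. Let $J_x$ be the part of $G+X$ indexed in $U_x$. Let $C$ consist of $Y$ and the terms of $G$ outside all the intervals. The sequences $J_x$ are mutually indiscernible over $C$.

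Suppose that some $J_x$ is indiscernible over $CA$. Let $G_x$ be obtained from $G$ by deleting the terms in the other intervals. Then $G_x+Y+A+x$ is good, because the terms of a finite subsequence that lie in $J_x$ can be moved away from $x$ without changing its type. By Lemma \ref{lem:finite}(2), $Y+A+x$ is independent, a contradiction. So no $J_x$ is indiscernible over $CA$, and finite dp-rank gives the bound.
\end{proof}

Assume now that $T$ is not distal, as witnessed by $I_1,I_2,I_3,a,b$. We may take the three sequences countable. Some finite subsequence of $I_1+a+I_2+b+I_3$ has the wrong type, and it must contain $a$ and $b$. Let $Y$ consist of its other terms. Delete them from $I_1+I_2+I_3$, index the rest by $\Q$ and take this as our sequence $I$. Then $a$, $b$ and the terms of $Y$ sit at distinct irrational positions, and $b$ hits $a$ over $Y$.

By Lemma \ref{lem:weight}, there is therefore a largest $n\geq1$ for which we can find an independent insert $Y_0+X$ with $|X|=n$, and a one-term insert $a_*$, such that every $x\in X$ hits $a_*$ over $Y_0$. Fix these, and a cofinite $G_0$ with $G_0+Y_0+X$ and $G_0+Y_0+a_*$ good. Let $U$ be a bounded open interval around the position of $a_*$, whose closure $\overline U$ contains no position of $Y_0+X$ and no index omitted by $G_0$.

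For each irrational $t\in U$, take an increasing bijection of $\R$ which preserves $\Q$, is the identity outside $U$ and sends the position of $a_*$ to $t$. It induces an elementary permutation of $G_0+Y_0+X$. Extend this to an automorphism and let $a_t$ be the image of $a_*$, placed at position $t$. Then every $x\in X$ hits every $a_t$ over $Y_0$.

We now name as many parameters as we can. Consider inserts $B\supseteq Y_0$, with no position in $\overline U$, such that:
\begin{itemize}
\item $B+a_t$ is independent for infinitely many $t$;
\item every $b\in B\setminus Y_0$ hits some $a_t$ over $Y_0$.
\end{itemize}
The insert $Y_0$ is one of them, and their sizes are bounded. Indeed, let $b\in B\setminus Y_0$ have a position different from those of $X$. Some $a_t$ is hit over $Y_0$ by all $n+1$ terms of $X+b$, so $Y_0+X+b$ is not independent by maximality of $n$. Thus $b$ hits $X$ over $Y_0$, and Lemma \ref{lem:weight} bounds the number of such $b$.

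Fix such a $B$ of maximal size, and let $\Omega$ be the infinite set of $t$ for which $B+a_t$ is independent. A \emph{test} is a one-term insert $x$, with position outside $\overline U$, such that $B+x$ is independent. For $t\in\Omega$, we say that $x$ \emph{hits} $t$ if it hits $a_t$ over $B$, and that it \emph{misses} $t$ otherwise.

\begin{lemma}\label{lem:all}
A test which misses one element of $\Omega$ misses them all. Moreover, some test hits them all.
\end{lemma}
\begin{proof}
We first show the following.
\begin{itemize}
\item[$(**)$] Let $Y\supseteq B$ have no position in $\overline U$, and let $Y+a_t$ be independent. Then there is an insert $X'$ of $n$ tests such that $Y+X'$ is independent and each term of $X'$ hits all but finitely many elements of $\Omega$.
\end{itemize}
Let $G$ be cofinite with $G+Y+a_t$ good. Move the positions of $X$ slightly, so as to avoid those of $Y$ while keeping their order type over $\overline U$ and the positions of $Y_0$. There is an order isomorphism from the index set of $G_0+Y_0+a_*+X$ onto the index set of $G+Y+a_t$ together with the new positions, which fixes the positions of $Y_0$, sends that of $a_*$ to $t$, and sends those of $X$ to the new ones. It induces an elementary map from $G_0+Y_0+a_*$ onto $G+Y+a_t$. Extend this to an automorphism $\sigma$, and let $X'$ be $\sigma(X)$ at the new positions.

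Then $G+Y+X'$ is good. For $x'\in X'$, the insert $Y_0+a_t+x'$ is not independent, since a cofinite part of $G$ pulls back under $\sigma$ to a cofinite part of $G_0$. So $x'$ hits $a_t$ over $Y_0$. If $x'$ missed infinitely many elements of $\Omega$, then $B+x'$ would contradict the maximality of $B$. This proves $(**)$.

Now let $x$ be a test missing $t$, and apply $(**)$ to $Y=B+x$. By maximality of $n$, the test $x$ misses every element of $\Omega$ that is hit by all the terms of $X'$. In particular, a test that misses one element of $\Omega$ hits only finitely many. Applying this conclusion to the terms of $X'$, we see that they hit every element of $\Omega$. Hence $x$ misses every element of $\Omega$. The second statement follows from the first and from $(**)$ with $Y=B$.
\end{proof}

It remains to code the set of tests missing $t$ by an imaginary. Fix $t_1<t_2$ in $\Omega$ and a test $x_*$ hitting both, with position $s$. Let $G$ be cofinite such that $G+B+a_{t_1}$, $G+B+a_{t_2}$ and $G+B+x_*$ are good. Write $G_U$ for the part of $G$ indexed in $U$, and $O$ for the rest of $G$. Let $\Sigma(x)$ be the partial type over $OB$ saying that $O+B+x$ is good when $x$ is placed at $s$. It is realized by $x_*$, and by Lemma \ref{lem:finite}(2) all its realizations are tests.

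Let $m$ be given by Lemma \ref{lem:finite} for inserts of size $|B|+2$. For $t\in\{t_1,t_2\}$, the gaps of $B+x_*+a_t$ divide $O$ into infinite convex parts, which do not depend on $t$. Choose $F\subset O$ with exactly $2m$ terms in each part. Let $\nu(u,x)$ be the formula over $FB$ saying that $F'+B+x+u$ is good for some $F'\subseteq F$ with at least $m$ terms in each part, where $x$ is placed at $s$ and $u$ in $U$. By Lemma \ref{lem:finite}(1) and (3), for $x\models\Sigma$ and $t\in\{t_1,t_2\}$ we have
\[ \models\nu(a_t,x) \iff x\text{ misses }t.\]
By Lemma \ref{lem:all} and compactness, there is a finite conjunction $\theta(x)$ of formulas of $\Sigma$ such that
\[ \theta(x)\vdash \nu(a_{t_1},x)\leftrightarrow\nu(a_{t_2},x).\]

Let $e(u)$ be the canonical parameter of the set defined by $\theta(x)\wedge\nu(u,x)$. Then $e$ is an $OB$-definable map into a sort of $T^{\eq}$, and $e(a_{t_1})=e(a_{t_2})$. Call this element $e_*$. The sequences $G_U+a_{t_1}$ and $G_U+a_{t_2}$ are indiscernible over $OB$. So $e(G_U)$ is indiscernible, and it remains so when $e_*$ is inserted at $t_1$ or at $t_2$.

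For $c\in G_U$, the formula $\nu(c,x_*)$ holds, whereas $\nu(a_{t_1},x_*)$ does not. Hence $e(c)\neq e_*$, and by indiscernibility $e(G_U)$ is not constant. Now take $c\in G_U$ indexed between $t_1$ and $t_2$. For finite subsequences $\bar u$ and $\bar w$ of $e(G_U)$ lying before $t_1$ and after $t_2$ respectively, the tuples
\[ (\bar u,e_*,e(c),\bar w) \qquad\text{and}\qquad (\bar u,e(c),e_*,\bar w)\]
both have the type of an increasing tuple from $e(G_U)$. These types are thus invariant under adjacent transpositions, and $e(G_U)$ is totally indiscernible. This establishes (iii)$\Rightarrow$(ii).

\bigskip
We turn to (i)$\Rightarrow$(iii). Starting from a long finite part of an indiscernible set, we will satisfy any given finite number of extension axioms without ever making that set longer.

The tool is a theorem of Chen, Cheng and Tang \cite{cct}, whose use in NIP theories is due to Bays, Kaplan and Simon \cite{bks}. It states that for every $d$ there is $d'$ with the following property: any non-empty family of subsets of a finite set, of VC-dimension at most $d$, has a member which is distinguished from all the others by its trace on some set of at most $d'$ points.

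\begin{lemma}\label{lem:isolate}
For every $k$ there is $\kappa(k)$ such that for every finite set $B$ and non-empty $D\subseteq\monster^k$, we can find $c\in D$ and $B_0\subseteq B$ of size at most $\kappa(k)$ satisfying
\[ c'\in D,\ c'\equiv_{B_0}c \ \Longrightarrow\ c'\equiv_B c.\]
\end{lemma}
\begin{proof}
Let $V$ be the finite set of atomic formulas in $k$ fixed variables with parameters in $B$. Each element of $D$ determines the subset of $V$ that it satisfies. As the language is finite and $T$ is NIP, the VC-dimension of this family is bounded in terms of $k$. Apply the theorem above, and let $B_0$ contain the parameters of the distinguishing formulas. Quantifier elimination gives the result.
\end{proof}

It follows that the type of one imaginary over a real set also has bounded arity.

\begin{lemma}\label{lem:arity}
Let $f$ be a $\emptyset$-definable map from $\monster^k$ onto a sort of $T^{\eq}$, and let $\ell=\kappa(k)+r$. Let $z,z'$ belong to that sort and let $B\subset\monster$ be finite. If $z\equiv_W z'$ for every $W\subseteq B$ of size at most $\ell$, then $z\equiv_B z'$.
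\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:isolate} to $D=f^{-1}(z)$ to obtain $c$ and $B_0$. Choose $c'$ with $c'z'\equiv_{B_0}cz$. Let $W\subseteq B$ have size at most $r$, and let $\sigma$ be an automorphism over $B_0W$ sending $z'$ to $z$. Then $\sigma(c')\in D$ and $\sigma(c')\equiv_{B_0}c$, so $\sigma(c')\equiv_B c$. Therefore $c'\equiv_W c$. By bounded arity $c'\equiv_B c$, and applying $f$ gives $z'\equiv_B z$.
\end{proof}

Suppose that $T$ is finitely axiomatizable. As $M$ is homogeneous, $T$ is axiomatized by its universal part and the one-point extension axioms, and finitely many of those must suffice. So there is $s$ such that a subset $N\subseteq\monster$ is a model of $T$ as soon as it realizes every $1$-type over each of its subsets of size at most $s$. By quantifier elimination, such an $N$ is an elementary substructure of $\monster$.

Suppose also that $(e_j:j<\omega)$ is a non-constant totally indiscernible sequence in a sort of $T^{\eq}$. Take $f$ and $\ell$ for this sort as in Lemma \ref{lem:arity}, and write $e_j=f(c_j)$. By NIP, every instance of a given formula holds for boundedly many $e_j$ or fails for boundedly many. Let $p$ be the global type consisting of the formulas that hold for almost all $e_j$. The $e_j$ are distinct, so $p$ is not realized. There are only finitely many formulas in a given finite tuple of variables, up to equivalence. Hence there is $q$ such that for every $W\subset\monster$ of size at most $s+\kappa(1)+\ell+1$, some $e_j$ with $j<q$ realizes $p|W$.

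Let $A$ be the set of coordinates of $c_0,\ldots,c_{q-1}$. Call a finite set $B\supseteq A$ \emph{admissible} if $p|A\vdash p|B$. Clearly $A$ is admissible.

\begin{lemma}\label{lem:extend}
Let $B$ be admissible. Every $1$-type over a subset of $B$ of size at most $s$ has a realization $y$ such that $By$ is admissible.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:isolate} to the set of realizations of the type, and add the domain of the type to $B_0$. We obtain a realization $y$ and $B_0\subseteq B$ of size at most $s+\kappa(1)$ such that $\tp(y/B_0)\vdash\tp(y/B)$.

Let $z\models p|A$, so that $z\models p|B$. By Lemma \ref{lem:arity}, it suffices to show that $z\models p|Wy$ whenever $B_0\subseteq W\subseteq B$ and $|W\setminus B_0|\leq\ell$. Pick $j<q$ with $e_j\models p|Wy$. Then $z\equiv_W e_j$, so there is $y'$ with $zy\equiv_W e_jy'$. We have $y'\equiv_{B_0}y$, hence $y'\equiv_B y$. Since $e_j$ is definable over $B$, this gives
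\[ zy\equiv_W e_jy'\equiv_W e_jy.\]
Thus $z\models p|Wy$.
\end{proof}

Using Lemma \ref{lem:extend} repeatedly, build an increasing chain of admissible sets whose union $N$ realizes every $1$-type over each of its subsets of size at most $s$. Then $N\prec\monster$. The type $p|A$ is isolated, so it is realized by $f(c)$ for some tuple $c$ from $N$. This tuple lies in an admissible set $B$, and therefore $f(c)\models p|B$. But $p|B$ contains the formula $z\neq f(c)$. This contradiction establishes (i)$\Rightarrow$(iii).

\bigskip
Finally we recall why (ii) implies (i). Let $T$ be distal. By \cite[Theorem 21]{cs}, for each formula $\phi(x;\bar y)$, the $\phi$-type of an element over a finite set $B$ is implied by its type over a subset of $B$ of bounded size. As the language is finite, there is $d$ such that for every $a\in M$ and finite $B\subset M$, we have $\tp(a/B_0)\vdash\tp(a/B)$ for some $B_0\subseteq B$ of size at most $d$. Let $T_0$ be the finite theory saying that every substructure of size at most $d+r+1$ embeds in $M$, and that the one-point extension axioms hold over sets of size at most $d$.

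Let $N\models T_0$. We check that the finite partial isomorphisms between $M$ and $N$ form a back-and-forth system. Take one, and identify its domain and range with a set $B$. By homogeneity, the quantifier-free type of an element of $N$ over at most $d+r$ points of $B$ is realized in $M$.

Given $a\in M$, take $B_0$ as above and let $a'\in N$ realize $\qftp(a/B_0)$. For $W\subseteq B$ of size at most $r$, the type $\qftp(a'/B_0W)$ is realized in $M$, so it equals $\qftp(a/B_0W)$. Hence $a'$ realizes $\qftp(a/B)$.

Given $a'\in N$, list the subsets of $B$ of size at most $r$ as $W_1,\ldots,W_h$. We find sets $C_i\subseteq B$ of size at most $d$ such that $\qftp(a'/C_i)$ implies $\qftp(a'/W_j)$ in $M$ for all $j\leq i$. Start with $C_0=\emptyset$. The type $\qftp(a'/C_iW_{i+1})$ is realized in $M$, so it is implied there by its restriction to a set $C_{i+1}$ of size at most $d$. Any realization of $\qftp(a'/C_h)$ in $M$ then realizes $\qftp(a'/B)$. Thus $N\equiv M$, and the Theorem is proved.
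\smallskip

\begin{rem}
Imaginaries are needed in (iii). The expansion of $(\Q,\leq)$ by an equivalence relation with infinitely many dense classes is linearly ordered, so it has no infinite indiscernible set of real tuples. Its classes form such a set of imaginaries.
\end{rem}

\begin{rem}
The NIP assumption cannot be removed. The random partial order is finitely axiomatizable \cite{ab}, and an infinite antichain in it is totally indiscernible.
\end{rem}

\begin{rem}
If $M$ is stable, then (iii) fails trivially. So Lemmas \ref{lem:isolate}--\ref{lem:extend} alone show that an infinite stable structure homogeneous in a finite relational language is not finitely axiomatizable, without the structure theory of \cite{chl}.
\end{rem}

\end{document}
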